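\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\GW}{{\rm GW}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\Mbar}{\overline{\mathcal M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Pseudo symplectic capacities\\ and level circles of holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of G.~Lu's theorem that the pseudo symplectic
capacities of Hofer-Zehnder type of a closed symplectic manifold are bounded
by the area of any class with a suitable nonzero Gromov-Witten invariant. The
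proof covers all genera, all insertions and the $\pi_1$-sensitive version. The
invariant is used only to provide one holomorphic curve for each compatible
almost complex structure. For an explicit sequence of such structures, a
pointwise inequality shows that the energy levels cut these curves in
approximate periodic orbits, whose periods integrate to at most the area.
Fatou's lemma and the Arzel\`a-Ascoli theorem finish the proof.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Holomorphic curves give upper bounds for symplectic capacities. For the Gromov
width the reason is direct: one chooses an almost complex structure adapted to
an embedded ball and bounds from below the area of a curve through its center
(\cite{Gr}). For the Hofer-Zehnder capacity (\cite{HZ}) the established route
is longer. It goes back to Hofer and Viterbo \cite{HV}, who add a Hamiltonian
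term to the Cauchy-Riemann equation and study how the moduli space degenerates
as this term grows. Liu and Tian \cite{LiuT} and McDuff and Slimowitz
\cite{McSl} combined this method with virtual techniques. Building on
\cite{LiuT}, Lu \cite{Lu1} obtained a general estimate in terms of
Gromov-Witten invariants. In this paper we prove Lu's estimate in the direct
way, by choosing almost complex structures adapted to the Hamiltonian and
bounding the area of a curve from below.

\subsection{The pseudo capacities and Lu's estimate}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold and
${\mathcal J}(M,\omega)$ is the set of smooth $\omega$-compatible almost
complex structures. For a smooth function $H\colon M\to\R$ the vector field
$X_H$ is given by $\omega(X_H,\cdot)=dH$. A {\bf periodic solution of period}
$T>0$ is a map $x\colon\R/T\Z\to M$ with $\dot x=X_H(x)$. As usual, $T$ need
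not be the minimal period. The solution is {\bf fast} if $T<1$, and
{\bf contractible} if the map $x$ is null-homotopic in $M$. We put
$\sup\emptyset=0$ and $\inf\emptyset=+\infty$. The next two definitions are
those of \cite[\S\S1.2, 1.3]{Lu1}.

\begin{definition}\label{def:adm}
{\rm Let $\alpha_0,\alpha_\infty\in H_\ast(M;\Q)\setminus\{0\}$. Consider the
smooth functions $H\colon M\to[0,+\infty)$ with the following properties.
\begin{description}
\item[(a)] $H=0$ on $P$ and $H=\max H$ on $M\setminus\Int(Q)$, where $P$ and
$Q$ are compact codimension zero submanifolds with connected smooth
boundaries and $P\subset\Int(Q)$.
\item[(b)] $\alpha_0$ is represented by a cycle in $\Int(P)$, and
$\alpha_\infty$ by a cycle in $M\setminus Q$.
\item[(c)] $0$ and $\max H$ are isolated among the critical values of $H$.
\end{description}
The {\bf pseudo symplectic capacity}
$C^{(2)}_{HZ}(M,\omega;\alpha_0,\alpha_\infty)$ is the supremum of $\max H$
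over those $H$ whose fast periodic solutions are all constant. Asking this only
of the contractible fast periodic solutions defines
$C^{(2\circ)}_{HZ}(M,\omega;\alpha_0,\alpha_\infty)$.}
\end{definition}

\begin{definition}\label{def:gw}
{\rm For $g\ge0$ let $\GW_g(M,\omega;\alpha_0,\alpha_\infty)$ be the infimum of
$\omega(A)$ over all $A\in H_2(M;\Z)$ having a nonzero genus $g$ Gromov-Witten
invariant
\begin{equation}\label{e:gw}
\Psi_{A,g,m+2}(C;\alpha_0,\alpha_\infty,\beta_1,\dots,\beta_m)\ne0,
\end{equation}
where $m\ge1$, $C\in H_\ast(\Mbar_{g,m+2};\Q)$ and $\beta_i\in H_\ast(M;\Q)$
are arbitrary. Set $\GW=\inf_{g\ge0}\GW_g$.}
\end{definition}

Our aim is to prove the main theorem of \cite{Lu1}, which is Theorem~1.10
there.

\begin{theorem}[Lu]\label{t:main}
Let $(M,\omega)$ be closed with $\dim M\ge4$. All nonzero classes
$\alpha_0,\alpha_\infty\in H_\ast(M;\Q)$ satisfy
\begin{align}
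C^{(2)}_{HZ}(M,\omega;\alpha_0,\alpha_\infty)
 &\le\GW(M,\omega;\alpha_0,\alpha_\infty),\label{e:main1}\\
C^{(2\circ)}_{HZ}(M,\omega;\alpha_0,\alpha_\infty)
 &\le\GW_0(M,\omega;\alpha_0,\alpha_\infty).\label{e:main2}
\end{align}
\end{theorem}

The statement presupposes a construction of the invariants $\Psi$. From that
construction we take only the standard fact that a nonzero count of curves
requires a curve.

\medskip
\noindent{\bf Existence property.} {\it Assume {\rm(\ref{e:gw})}, and let
$Z_0,Z_\infty\subset M$ be the supports of cycles representing
$\alpha_0,\alpha_\infty$. For every $J\in{\mathcal J}(M,\omega)$ there is a
stable $J$-holomorphic map of class $A$, with connected domain of arithmetic
genus $g$, whose image meets both $Z_0$ and $Z_\infty$.}
\medskip

No Hamiltonian occurs in this property. The appendix recalls how it is read
off from the definition of $\Psi$, both for the construction used in
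\cite{Lu1} and for the other usual ones.

\subsection{Estimating periods in terms of area}

For a regular value $c$ of a smooth function $H$ on $M$, let
$\tau_H(c)\in[0,+\infty]$ be the infimum of the periods of the periodic
solutions in $H^{-1}(c)$. These solutions are nonconstant. Define
$\tau^\circ_H(c)$ in the same way, using contractible solutions. By Sard's
theorem both functions are defined almost everywhere. They are measurable,
since for each $r>0$ the pairs $(x(0),T)$ coming from (contractible) solutions
of period $T<r$ form a closed, hence $\sigma$-compact, subset of
$M\times(0,r)$.

\begin{theorem}\label{t:period}
Let $H\colon M\to\R$ be smooth, and let $a<b$ and $\Lambda$ be real numbers.
Suppose that for every $J\in{\mathcal J}(M,\omega)$ there are a closed,
possibly disconnected, Riemann surface $\Sigma$ and a $J$-holomorphic map
$u\colon\Sigma\to M$ with
$$
\int_\Sigma u^\ast\omega\le\Lambda\qquad\mbox{and}\qquad
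[a,b]\subset H(u(\Sigma)).
$$
Then
\begin{equation}\label{e:period}
\int_a^b\tau_H(c)\,dc\le\Lambda .
\end{equation}
If $\Sigma$ can always be taken to be a union of spheres, then
{\rm(\ref{e:period})} also holds for $\tau_H^\circ$.
\end{theorem}

If $H$ has no nonconstant fast periodic solution then $\tau_H\ge1$, and
(\ref{e:period}) gives $b-a\le\Lambda$. This is how Theorem~\ref{t:main} will
follow.

\begin{remark}\label{rem:sharp}
{\rm The estimate (\ref{e:period}) is sharp. On $\CP^n$ with lines of area
$\pi$, the function $H=\pi|z_0|^2/|z|^2$ satisfies the hypothesis with
$[a,b]=[0,\pi]$ and $\Lambda=\pi$, and $\tau_H=\tau^\circ_H=1$ on $(0,\pi)$.
Note also that (\ref{e:period}) forces $\tau_H<+\infty$ almost everywhere in
$[a,b]$, so that almost every such level carries a periodic solution.}
\end{remark}

\subsection{Relation to earlier work}

The proof in \cite[\S3]{Lu1} has two parts. First $H$ is replaced, without
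creating fast orbits, by a Morse function whose Hessians satisfy the
genericity condition of \cite{FHS}. Then the theory of \cite{LiuT} is applied.
That theory builds compactified moduli spaces and virtual cycles for the
equation perturbed by $H$, and identifies the resulting Morse theoretic
invariants with $\Psi$. Usher \cite{U} found another proof for genus zero
invariants with two point constraints and insertions of even degree. It uses
spectral invariants of deformed Floer complexes and $S^1$-equivariant
Kuranishi structures.

The work closest to ours in method is that of Fish and Hofer \cite{FH1}. The
idea of stretching the almost complex structure along a continuum of energy
levels is theirs, and it was developed further by Prasad \cite{Pr}. Fish and
Hofer assume that for every tame $J$ a curve of bounded area and genus crosses
a range of levels, and they deduce from the theory of feral curves
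(\cite{FH2}) that almost every level in the range carries a periodic orbit.
Their theorem allows noncompact manifolds and curves, but it asserts neither
a bound on periods nor contractibility, and Theorem~\ref{t:main} needs both.

Three other ideas below have known sources. Obtaining orbits from circles on a
holomorphic curve, with the integral of a one-form as the period, goes back to
Hofer \cite{H}, and such integrals over level sets are a basic tool in
\cite{FH1,FH2}. Selecting good energy levels by measure theory goes back to
Struwe \cite{St}. Using an enumerative invariant only as a supply of curves is
the point of view of \cite{Gr} and, more recently, of \cite{McSi,Hu}.

What we add is the inequality of Lemma~\ref{lem:slice} for the explicit
structures (\ref{e:Jk}), together with the observation that it lets one pass
to the limit in single loops instead of in curves. Consequently $H$ is never
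modified, the Cauchy-Riemann equation has no Hamiltonian term, and no
compactness, transversality or gluing theorem for curves is needed beyond
those which define $\Psi$.

\medskip
Section~2 contains two elementary lemmas and the proof of
Theorem~\ref{t:period}. Theorem~\ref{t:main} is deduced in Section~3. The
appendix concerns the existence property.

\section{The proof of Theorem~\ref{t:period}}

Fix $J\in{\mathcal J}(M,\omega)$, with metric
$\langle v,w\rangle=\omega(v,Jw)$ and norm $|\cdot|$. Write $X=X_H$, so that
$dH=\langle JX,\cdot\rangle$. On the open set $M^\ast=\{X\ne0\}$ put
$$
\lambda=\frac{\langle X,\cdot\rangle}{|X|^2},\qquad \xi=\{X,JX\}^\perp .
$$
The splitting $TM^\ast={\rm span}(X,JX)\oplus\xi$ is $J$-invariant and
$\omega$-orthogonal, and $\ker dH=\R X\oplus\xi$.

For each integer $k\ge1$ define a smooth endomorphism of $TM$ by
\begin{equation}\label{e:Jk}
J_kv=Jv-k\,dH(v)\,X-\frac{k\,\langle X,v\rangle}{1+k|X|^2}\,JX .
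\end{equation}
It equals $J$ at the zeros of $X$. On $M^\ast$ we have
$$
J_kX=\frac{JX}{1+k|X|^2},\qquad J_k(JX)=-(1+k|X|^2)X,\qquad J_k|_\xi=J|_\xi .
$$
Hence $J_k\in{\mathcal J}(M,\omega)$. Set $\rho=|X|^2/(1+k|X|^2)$, so that
$0<\rho<1/k$ on $M^\ast$. If $v\in\ker dH$ is a vector at a point of $M^\ast$,
then $v-\lambda(v)X\in\xi$, and therefore
\begin{equation}\label{e:linear}
dH(J_kv)=\rho\,\lambda(v),\qquad
\omega(v,J_kv)=\rho\,\lambda(v)^2+|v-\lambda(v)X|^2 .
\end{equation}
Note that $\lambda$ and $|\cdot|$ do not depend on $k$.

Call a smooth loop $\gamma\colon\R/T\Z\to M^\ast$ {\bf normalized} if
$\lambda(\dot\gamma)\equiv1$. Its {\bf period} and {\bf defect} are
$$
T(\gamma)=T>0,\qquad D(\gamma)=\int_0^T|\dot\gamma-X(\gamma)|^2\,dt .
$$
The first lemma says that the area of a $J_k$-holomorphic curve controls the
periods and defects of its level circles.

\begin{lemma}\label{lem:slice}
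Let $(\Sigma,j)$ be a closed Riemann surface, let $u\colon\Sigma\to M$ be
$J_k$-holomorphic, and put $h=H\circ u$. For each regular value $c$ of $h$, the
finitely many circles forming $h^{-1}(c)$ can be parametrized so that $u$ maps
them to normalized loops in $H^{-1}(c)$. The sum over these loops
$$
f(c)=\sum_\gamma\bigl(T(\gamma)+kD(\gamma)\bigr)
$$
satisfies
\begin{equation}\label{e:slice}
\int_\R f(c)\,dc\le\int_\Sigma u^\ast\omega .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We work on the open set $\Sigma^\ast=\{dh\ne0\}$, which
$u$ maps into $M^\ast$. Let $e$ span $\ker dh$ at a point of $\Sigma^\ast$, and
let $v=du(e)\in\ker dH$. Since $du(je)=J_kv$, the first identity in
(\ref{e:linear}) gives
$$
0\ne dh(je)=\rho\,\lambda(v).
$$
So we can scale $e$ uniquely to get $\lambda(v)=1$. This defines a smooth
nowhere vanishing vector field $e$ on $\Sigma^\ast$, tangent to the levels of
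$h$. Its flow gives the required parametrizations.

By (\ref{e:linear}),
$$
(u^\ast\lambda\wedge dh)(e,je)=\rho,\qquad
u^\ast\omega(e,je)=\rho+|v-X|^2 .
$$
Thus $u^\ast\lambda\wedge dh$ is a positive area form on $\Sigma^\ast$, and
$\rho<1/k$ yields
\begin{equation}\label{e:pointwise}
u^\ast\omega\ \ge\ \bigl(1+k\,|du(e)-X|^2\bigr)\,u^\ast\lambda\wedge dh .
\end{equation}
In local coordinates $(t,c)$ with $c=h$ and $\partial_t=e$ we have
$u^\ast\lambda\wedge dh=dt\wedge dc$. By Fubini's theorem, the integral of the
right side of (\ref{e:pointwise}) over the union of the regular levels of $h$
is therefore $\int f(c)\,dc$. On the rest of $\Sigma$ we have
$u^\ast\omega\ge0$, and (\ref{e:slice}) follows.
\hfill$\Box$\vspace{2mm}

The second lemma concerns loops only.

\begin{lemma}\label{lem:limit}
Let $c$ be a regular value of $H$, and let $\gamma_i$ be normalized loops in
$S=H^{-1}(c)$ whose periods and defects satisfy $T_i\to T<+\infty$ and
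$D_i\to0$. Then $T>0$, and $S$ carries a periodic solution of period $T$. If
all $\gamma_i$ are contractible in $M$, this solution can be taken
contractible.
\end{lemma}

\noindent{\bf Proof.} Embed $M$ in some $\R^N$. On $TM$ the Euclidean norm
$\|\cdot\|$ is equivalent to $|\cdot|$. Extend $\lambda|_S$ to a smooth
compactly supported one-form $\tilde\lambda$ on $\R^N$; its coefficients are
Lipschitz. Below, $K_1,K_2,K_3$ are positive constants independent of $i$.

Let $L_i$ be the Euclidean length of $\gamma_i$. The loop stays within distance
$L_i$ of $\gamma_i(0)$, and a constant one-form has integral zero over it.
Together with the Cauchy-Schwarz inequality and the boundedness of $X$, this
gives
\begin{equation}\label{e:iso}
\begin{split}
T_i=\int_{\gamma_i}\bigl(\tilde\lambda-\tilde\lambda_{\gamma_i(0)}\bigr)
\le K_1L_i^2
&\le K_1T_i\int_0^{T_i}\|\dot\gamma_i\|^2\,dt\\
&\le K_2\,T_i\,(T_i+D_i).
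\end{split}
\end{equation}
Hence $T_i+D_i\ge1/K_2$, and so $T>0$.

Define $y_i\colon\R/\Z\to S$ by $y_i(s)=\gamma_i(T_is)$. By (\ref{e:iso}) the
numbers $\int_0^1\|\dot y_i\|^2ds=T_i\int_0^{T_i}\|\dot\gamma_i\|^2dt$ are
bounded, so the $y_i$ are equicontinuous. By the Arzel\`a-Ascoli theorem a
subsequence converges uniformly to a continuous loop $y$ in $S$. For
$0\le s\le1$,
$$
\Bigl\|y_i(s)-y_i(0)-T_i\int_0^sX(y_i(r))\,dr\Bigr\|
\le\int_0^{T_i}\|\dot\gamma_i-X(\gamma_i)\|\,dt\le K_3\sqrt{T_iD_i}\to0 .
$$
Thus $y(s)=y(0)+T\int_0^sX(y(r))\,dr$, which means that $x(t)=y(t/T)$ is a
periodic solution of period $T$. The last assertion holds because
sufficiently $C^0$-close loops in $M$ are homotopic.
\hfill$\Box$\vspace{2mm}

\noindent{\bf Proof of Theorem~\ref{t:period}.} For each $k$ let $u_k$ be a
$J_k$-holomorphic map as in the hypothesis, and let $f_k\ge0$ be the function
which Lemma~\ref{lem:slice} associates with it. By (\ref{e:slice}) and Fatou's
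lemma,
$$
\int_a^b\liminf_{k\to\infty}f_k(c)\,dc\le\Lambda .
$$
By Sard's theorem, almost every $c\in[a,b]$ is a regular value of $H$ and of
all the functions $H\circ u_k$. It suffices to show that for such $c$
\begin{equation}\label{e:liminf}
\tau_H(c)\le\ell:=\liminf_{k\to\infty}f_k(c).
\end{equation}
We may assume $\ell<+\infty$. The level $(H\circ u_k)^{-1}(c)$ is nonempty by
hypothesis. Any one of its circles gives a normalized loop $\gamma_k$ in
$H^{-1}(c)$ with
$$
T(\gamma_k)+kD(\gamma_k)\le f_k(c).
$$
Along a subsequence we therefore have $T(\gamma_k)\to T\le\ell$ and
$D(\gamma_k)\to0$. Lemma~\ref{lem:limit} now gives (\ref{e:liminf}).

If the domain of $u_k$ is a union of spheres, the chosen circle bounds a disc
in it, so $\gamma_k$ is contractible in $M$. In that case
Lemma~\ref{lem:limit} gives (\ref{e:liminf}) with $\tau^\circ_H$ in place of
$\tau_H$.
\hfill$\Box$

\section{The proof of Theorem~\ref{t:main}}

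Let $A$ and $g$ satisfy (\ref{e:gw}). By the existence property $A$ is
represented by a holomorphic stable map, so $\omega(A)\ge0$. It is therefore
enough to prove $\max H\le\omega(A)$ for every $H$ as in
Definition~\ref{def:adm} which has $\max H>0$ and no nonconstant fast periodic
solution. For $g=0$ we must do so assuming only that $H$ has no contractible
one.

By (a) and (b), the classes $\alpha_0$ and $\alpha_\infty$ have representatives
with supports $Z_0\subset\{H=0\}$ and $Z_\infty\subset\{H=\max H\}$. Given
$J\in{\mathcal J}(M,\omega)$, take a stable map as in the existence property.
Its image is connected and meets $Z_0$ and $Z_\infty$, so $H$ takes every value
in $[0,\max H]$ on it. Let $\Sigma$ be the normalization of its domain. We
obtain a $J$-holomorphic map $u\colon\Sigma\to M$ with the same image and with
area $\omega(A)$. Thus Theorem~\ref{t:period} applies with $[a,b]=[0,\max H]$
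and $\Lambda=\omega(A)$.

If $H$ has no nonconstant fast periodic solution, then $\tau_H\ge1$ at every
regular value, and
$$
\max H\le\int_0^{\max H}\tau_H(c)\,dc\le\omega(A).
$$
Taking the supremum over $H$ and the infimum over $A$ and $g$ proves
(\ref{e:main1}).

If $g=0$, every component of $\Sigma$ is a sphere. If $H$ has no nonconstant
contractible fast periodic solution, then $\tau_H^\circ\ge1$ at every regular
value, and
$$
\max H\le\int_0^{\max H}\tau^\circ_H(c)\,dc\le\omega(A).
$$
This proves (\ref{e:main2}).
\hfill$\Box$

\begin{remark}
{\rm Condition (c), the regularity of $P$ and $Q$, and the assumption
$\dim M\ge4$ were not used. The argument shows that
$$
\int_a^b\tau_H\,dc\le\GW(M,\omega;\alpha_0,\alpha_\infty),\qquad
\int_a^b\tau^\circ_H\,dc\le\GW_0(M,\omega;\alpha_0,\alpha_\infty)
$$
for every smooth $H$ and all $a<b$ such that $\alpha_0$ has a representative in
$\{H\le a\}$ and $\alpha_\infty$ has one in $\{H\ge b\}$.}
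\end{remark}

\section{Appendix: The existence property of Gromov-Witten invariants}

For $J\in{\mathcal J}(M,\omega)$ let $\Mbar_{g,m+2}(M,A,J)$ be the compact
space of stable $J$-holomorphic maps of class $A$ and genus $g$ with $m+2$
marked points. Stabilizing the domain and evaluating at the marked points maps
it continuously to
$$
N=\Mbar_{g,m+2}\times M^{m+2}.
$$
Denote its image by $Y_J$. A construction of Gromov-Witten invariants produces
a class $V\in H_\ast(N;\Q)$, the image of the virtual cycle, and defines $\Psi$
as the intersection number
\begin{equation}\label{e:def}
\Psi_{A,g,m+2}(C;\alpha_0,\alpha_\infty,\beta_1,\dots,\beta_m)
=V\cdot(C\times\alpha_0\times\alpha_\infty\times\beta_1\times\dots\times\beta_m)
\end{equation}
in the closed oriented orbifold $N$, up to conventions of sign and
normalization. We use two features of the construction.
\begin{description}
\item[(i)] $V$ can be computed from any $J\in{\mathcal J}(M,\omega)$ and does
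not depend on this choice.
\item[(ii)] $V$ has a representative in every open neighborhood of $Y_J$.
\end{description}
The first is the invariance theorem. The second expresses where the virtual
cycle is built. The invariants of \cite{Lu1} are constructed in \cite{Lu2} by
the method of \cite{LiuT}. There, as in \cite{FO,LiT}, the virtual cycle is the
zero set of an arbitrarily small perturbation, in charts which may be taken
inside any given neighborhood of $\Mbar_{g,m+2}(M,A,J)$. In \cite{Sie} and
\cite[\S1.2]{HiSw} the virtual class lives on $\Mbar_{g,m+2}(M,A,J)$ itself,
and $V$ is its push-forward.

\medskip
\noindent{\bf Proof of the existence property.} Suppose that for some $J$ no
element of $\Mbar_{g,m+2}(M,A,J)$ meets both $Z_0$ and $Z_\infty$. Then $Y_J$
is disjoint from the closed set
$$
Z=\Mbar_{g,m+2}\times Z_0\times Z_\infty\times M^m .
$$
By (i) and (ii), $V$ has a representative in $N\setminus Z$. The other class in
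(\ref{e:def}) has a representative in $Z$. So the intersection number is zero,
contrary to (\ref{e:gw}).
\hfill$\Box$\vspace{2mm}

In particular Theorem~\ref{t:main} holds for each of these constructions, and
no comparison between them is required.

\begin{thebibliography}{McSl}

\bibitem[FH1]{FH1} J.~W. Fish and H. Hofer, Almost existence from the feral
perspective and some questions, {\it Ergodic Theory Dynam. Systems} {\bf 42}
(2022), 792--834; arXiv:2006.16351.

\bibitem[FH2]{FH2} J.~W. Fish and H. Hofer, Feral curves and minimal sets,
{\it Ann. of Math.} {\bf 197} (2023), 533--738.

\bibitem[FHS]{FHS} A. Floer, H. Hofer and D. Salamon, Transversality in
elliptic Morse theory for the symplectic action, {\it Duke Math. J.} {\bf 80}
(1995), 251--292.

\bibitem[FO]{FO} K. Fukaya and K. Ono, Arnold conjecture and Gromov-Witten
invariant, {\it Topology} {\bf 38} (1999), 933--1048.

\bibitem[Gr]{Gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds,
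{\it Invent. Math.} {\bf 82} (1985), 307--347.

\bibitem[HiSw]{HiSw} A. Hirschi and M. Swaminathan, Global Kuranishi charts and
a product formula in symplectic Gromov-Witten theory, arXiv:2212.11797.

\bibitem[H]{H} H. Hofer, Pseudoholomorphic curves in symplectizations with
applications to the Weinstein conjecture in dimension three, {\it Invent.
Math.} {\bf 114} (1993), 515--563.

\bibitem[HV]{HV} H. Hofer and C. Viterbo, The Weinstein conjecture in the
presence of holomorphic spheres, {\it Comm. Pure Appl. Math.} {\bf 45} (1992),
583--622.

\bibitem[HZ]{HZ} H. Hofer and E. Zehnder, {\it Symplectic Invariants and
Hamiltonian Dynamics}, Birkh\"auser, Basel, 1994.

\bibitem[Hu]{Hu} M. Hutchings, An elementary alternative to ECH capacities,
arXiv:2201.03143.

\bibitem[LiT]{LiT} J. Li and G. Tian, Virtual moduli cycles and Gromov-Witten
invariants of general symplectic manifolds, in {\it Topics in Symplectic
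$4$-Manifolds}, International Press, 1998, 47--83.

\bibitem[LiuT]{LiuT} G. Liu and G. Tian, Weinstein conjecture and GW
invariants, {\it Commun. Contemp. Math.} {\bf 2} (2000), 405--459;
arXiv:dg-ga/9712020.

\bibitem[Lu1]{Lu1} G. Lu, Gromov-Witten invariants and pseudo symplectic
capacities, {\it Israel J. Math.} {\bf 156} (2006), 1--63; arXiv:math/0103195.

\bibitem[Lu2]{Lu2} G. Lu, Virtual moduli cycles and Gromov-Witten invariants of
noncompact symplectic manifolds, {\it Comm. Math. Phys.} {\bf 261} (2006),
43--131; arXiv:math/0306255.

\bibitem[McSi]{McSi} D. McDuff and K. Siegel, Symplectic capacities,
unperturbed curves, and convex toric domains, arXiv:2111.00515.

\bibitem[McSl]{McSl} D. McDuff and J. Slimowitz, Hofer-Zehnder capacity and
length minimizing Hamiltonian paths, {\it Geom. Topol.} {\bf 5} (2001),
799--830.

\bibitem[Pr]{Pr} R. Prasad, High-dimensional families of holomorphic curves and
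three-dimensional energy surfaces, arXiv:2405.01106.

\bibitem[Sie]{Sie} B. Siebert, Gromov-Witten invariants of general symplectic
manifolds, arXiv:dg-ga/9608005.

\bibitem[St]{St} M. Struwe, Existence of periodic solutions of Hamiltonian
systems on almost every energy surface, {\it Bol. Soc. Brasil. Mat.} {\bf 20}
(1990), 49--58.

\bibitem[U]{U} M. Usher, Deformed Hamiltonian Floer theory, capacity estimates,
and Calabi quasimorphisms, {\it Geom. Topol.} {\bf 15} (2011), 1313--1417;
arXiv:1006.5390.

\end{thebibliography}

\end{document}
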